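\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\U}[1]{\mathbin{\mathsf{U}_{#1}}}
\newcommand{\Si}[1]{\mathbin{\mathsf{S}_{#1}}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Pa}{\mathsf{P}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\US}{\mathrm{US}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\UTL}{\mathrm{TL}[\F,\Pa]}
\newcommand{\bet}{\mathrm{bet}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Synt}{\operatorname{Synt}}
\newcommand{\ov}[1]{\overline{#1}}
\renewcommand{\phi}{\varphi}

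\title{The until--since hierarchy over infinite words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
\noindent
The until--since depth of a temporal property is the least nesting depth of
\emph{until} and \emph{since} needed to express it. Th\'erien and Wilke showed
how to compute it over finite words. We compute it over infinite words. This
follows from a transfer theorem: for every fragment of linear temporal logic
with a few syntactic closure properties, an $\omega$-regular language is
definable if and only if the classes of its syntactic congruence are definable
over finite words. The same theorem decides two-variable logic with between
relations over infinite words. We also show that separation is decidable at
every level of the hierarchy, over finite and over infinite words. Our main
tool is the strict alphabetic topology of Diekert and Kufleitner, applied to
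truth values instead of letters.
\end{abstract}

\section{Introduction}

Linear temporal logic is as expressive as first-order logic over
words~\cite{kamp}. It owes this power to its binary operators \emph{until} and
\emph{since}: the unary operators only reach the two-variable fragment
$\FO^2[<,+1]$, see~\cite{evw}. The \emph{until--since depth} of a property is
the least depth to which the binary operators have to be nested in order to
express it. Etessami and Wilke proved that the resulting hierarchy is
infinite~\cite{ew}. Th\'erien and Wilke showed how to compute the depth, first
for the logic without past operators, over finite and infinite
words~\cite{tw01}, and later for the full logic, over finite words
only~\cite{tw04}. They call the latter question the most prominent
classification problem for linear temporal logic. Over infinite words, the
standard models in verification, depth $0$ is known to be
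decidable~\cite{wilke,kkl}. To our knowledge, the problem has remained open
for every positive depth.

The usual passage from finite to infinite words uses conditions of the form
``infinitely many prefixes belong to $W$''. It does not preserve the depth, see
Example~\ref{ex:arrow}. We follow instead an idea of Diekert and
Kufleitner~\cite{dk}. They build the set of letters occurring infinitely
often into a topology and combine this topology with the algebra known from
finite words. Among other things, they obtain that an $\omega$-regular language
is $\FO^2[<]$-definable if and only if its syntactic monoid is in
$\mathbf{DA}$. The method has been adapted to several other first-order
fragments~\cite{kkl,kl11,kw}. Above depth $0$, neither the recurring letters
nor the recurring factors of bounded length carry enough information. We
therefore label each position with the set of formulas that hold there, and we
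take the topology of the labelled words.

This yields a transfer theorem which is not tied to one logic
(Theorem~\ref{thm:transfer}). Suppose a set of temporal formulas is closed
under Boolean connectives, \emph{eventually}, subformulas, and certain
simplifications. Then it defines an $\omega$-regular language if and only if it
defines each syntactic class of that language over finite words. It follows
that the until--since depth of an $\omega$-regular language is computable, and
that each level is characterized by the same variety of semigroups as over
finite words (Theorem~\ref{thm:depth}). It also follows that the
characterization of two-variable logic with between relations, due to Krebs,
Lodaya, Pandya, and Straubing~\cite{klps}, holds over infinite words
(Theorem~\ref{thm:bet}). Known results for $\omega$-languages, listed in
Section~\ref{sec:summary}, are further special cases.

We then go beyond membership. At every level of the hierarchy it is decidable
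whether two regular languages can be separated (Theorem~\ref{thm:sep}). For
positive levels we know of no earlier proof of this, even over finite words.
The argument does not use the theorem of~\cite{tw04}, so it gives a second
algorithm for the depth.

Several ingredients have earlier sources. The graph of labels is the usual
tableau~\cite{lpz}. Replacing an \emph{until} by its weak version or by a
constant, depending on what happens infinitely often, is central to the work
of Esparza, K\v{r}et\'insk\'y, and Sickert~\cite{eks}. First-order fragments
were axiomatized by syntactic closure properties in~\cite{kl12}. Preugschat and
Wilke~\cite{pw} gave a uniform treatment of the future fragments obtained by
omitting operators. The normal forms in Section~\ref{sec:us} follow
Th\'erien and Wilke~\cite{tw01,tw04}, and the bound on the window size adapts
the delay arguments of Straubing~\cite{str} and of Place and
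Zeitoun~\cite{pz}.

\section{Preliminaries}

\paragraph{Words}
We fix a finite alphabet $\Gamma$. Words are nonempty unless stated otherwise,
and positions are numbered from $1$. For an infinite word $\alpha$ over any
finite alphabet, $\im(\alpha)$ is the set of letters occurring infinitely often
in $\alpha$.

\paragraph{Temporal logic}
Formulas are built from $\top$, $\bot$, and the letters by $\neg$, $\wedge$,
$\vee$, and the temporal operators $\U{b}$ and $\Si{b}$, where $b\in\{0,1\}$ is
a \emph{bit}. A position is \emph{decisive} for $(\phi,\psi)$ if it satisfies
$\psi\vee\neg\phi$. The value of $\phi\U{b}\psi$ at position $i$ is the value
of $\psi$ at the first decisive position $j>i$, and it is $b$ if there is no
such $j$. The operator $\Si{b}$ is the mirror image. Thus $\U{0}$ is the strict
until and $\U{1}$ is its weak version. For consecutive positions we have
\begin{equation}\label{eq:rec}
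\begin{aligned}
 \theta(i)&\iff \psi(i+1)\vee\big(\phi(i+1)\wedge\theta(i+1)\big)
   &&\text{if }\theta=\phi\U{b}\psi,\\
 \theta(i+1)&\iff \psi(i)\vee\big(\phi(i)\wedge\theta(i)\big)
   &&\text{if }\theta=\phi\Si{b}\psi.
\end{aligned}
\end{equation}
We use the abbreviations $\X\psi=\bot\U{0}\psi$, $\F\psi=\top\U{0}\psi$,
$\Y\psi=\bot\Si{0}\psi$, $\Pa\psi=\top\Si{0}\psi$, and $\G\psi=\neg\F\neg\psi$.
A word satisfies a formula if its first position does. A subset of $\Gamma^+$
(of $\Gamma^\omega$) is \emph{defined} by $\phi$ if it consists of the finite
(the infinite) words satisfying $\phi$. A formula \emph{separates} $K$ from $L$
if all words of $K$ and no words of $L$ satisfy it.

The \emph{height} of a formula is the nesting depth of all its temporal
operators. Its \emph{depth} counts only those operators whose left argument is
not one of the symbols $\top,\bot$. We write $\US_k$ for the set of formulas of
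depth at most $k$. The bits do not affect the expressive power of $\US_k$,
since $\phi\U{1}\psi$ is equivalent to $(\phi\U{0}\psi)\vee\G\phi$, and
likewise for $\Si{1}$. Since $\X$ and $\Y$ are free, non-strict operators would
give the same levels. So this is the hierarchy of~\cite{ew,tw04}.

\paragraph{Fragments}
A \emph{variant} of a formula is obtained by changing some bits and replacing
some subformulas of the form $\phi\U{b}\psi$ or $\phi\Si{b}\psi$ by $\top$ or
$\bot$. A \emph{fragment} is a set $\T$ of formulas which contains $\top$,
$\bot$, and the letters, and which is closed under Boolean connectives, $\F$,
subformulas, and variants.

\begin{example}\label{ex:frag}
The following sets are fragments: all formulas; $\US_k$; the formulas of
$\US_k$ without $\Si{b}$; the set $\UTL$ of formulas in which every left
argument of a temporal operator is $\top$; and the set of \emph{flat} formulas,
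in which no such left argument contains a temporal operator.
\end{example}

A \emph{basis} is a finite set $\Phi$ of formulas which contains $\top$,
$\bot$, and the letters, and which is closed under subformulas and variants.
Neither operation makes a formula longer. Hence every finite subset of a
fragment $\T$ is contained in a basis $\Phi\subseteq\T$.

\paragraph{Recognition by finite semigroups}
Let $h:\Gamma^+\to M$ be a homomorphism to a finite semigroup, and write
$[s]=h^{-1}(s)$. We say that $h$ \emph{recognizes} $L\subseteq\Gamma^\omega$ if
\[
  u_1u_2\cdots\in L\iff v_1v_2\cdots\in L
  \qquad\text{whenever } h(u_i)=h(v_i)\text{ for all }i.
\]
It \emph{weakly recognizes} $L$ if $L$ is a union of sets $[s][e]^\omega$ with
$se=s$ and $e^2=e$. By Ramsey's theorem, recognition implies weak recognition,
and hence regularity. The \emph{syntactic congruence} of $L$ relates
$u,v\in\Gamma^+$ if for all $x,y\in\Gamma^*$ and $z\in\Gamma^+$
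\[
  xuyz^\omega\in L\iff xvyz^\omega\in L
  \qquad\text{and}\qquad
  x(uy)^\omega\in L\iff x(vy)^\omega\in L.
\]
Its classes are the \emph{syntactic classes} of $L$, and they form the
semigroup $\Synt(L)$. If $L$ is regular, then $\Synt(L)$ is finite and
computable, and the quotient map recognizes $L$, see~\cite{arnold,pp}. If any
$h$ recognizes $L$, then clearly each set $[s]$ lies within one syntactic
class.

\section{Labels and the strict alphabetic topology}\label{sec:top}

In this section we fix a basis $\Phi$ and a number $n$ larger than the height
of every formula in $\Phi$. The \emph{label} of a position is the set of
formulas of $\Phi$ which hold there. Let $\Lambda$ be the finite set of labels
that occur in some word, and let $\lambda(w)$ be the sequence of labels of the
word $w$. A label contains exactly one letter and respects the Boolean
connectives. We call it \emph{decisive} for $(\phi,\psi)$ if it contains $\psi$
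or does not contain $\phi$.

\subsection{A congruence on finite words}

For finite words we write $u\approx v$ if they have the same first label and
the same last label.

\begin{lemma}\label{lem:comp}
Let $w=u_1u_2\cdots$ and $w'=v_1v_2\cdots$ be products with the same finite or
infinite number of factors, where $u_i\approx v_i$ for all $i$. Then $w$ and
$w'$ have the same first label. If they are finite, then $w\approx w'$.
\end{lemma}

\begin{proof}
By induction on $\phi\in\Phi$ we find, for every $i$, a variant $\phi_i$ with
the following property: $\phi$ holds at a position of the factor $u_i$ of $w$
if and only if $\phi_i$ holds at this position of the word $u_i$, and the same
is true for $v_i$ and $w'$. Applied to the first and the last factor, this
proves the lemma.

Letters, constants, and Boolean connectives are immediate. Let
$\theta=\phi\U{b}\psi$. For $c\in\{0,1\}$ consider the value of
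$\psi_i\vee(\phi_i\wedge(\phi_i\U{c}\psi_i))$ at the first position of $u_i$.
If $u_i$ has no decisive position for $(\phi_i,\psi_i)$, this value is $c$.
Otherwise it is the value of $\psi_i$ at the first decisive position, for both
choices of $c$. Hence the first label of $u_i$ tells whether $u_i$ has a
decisive position, and what the first one decides. It follows that $\theta$ has
the same value $c_i$ at the end of $u_i$ in $w$ and at the end of $v_i$ in
$w'$. We put $\theta_i=\phi_i\U{c_i}\psi_i$. The case of $\Si{b}$ is symmetric
and uses the last labels.
\end{proof}

Thus $\approx$ is a congruence of finite index on $\Gamma^+$. We denote the
quotient map by $h_\Phi$, or simply by $h$. By Lemma~\ref{lem:comp} it
recognizes every $\omega$-language defined by a formula of $\Phi$. If $\Phi$
lies in a fragment $\T$, then every class of $\approx$ is $\T$-definable.
Indeed, each label $\sigma$ is described by a formula of $\T$, which we also
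call $\sigma$, and the last label of a finite word is $\sigma$ if and only if
the word satisfies $(\sigma\wedge\G\bot)\vee\F(\sigma\wedge\G\bot)$.

\subsection{Stems, loops, and tours}

A \emph{path} is a sequence $\pi=\sigma_1\sigma_2\cdots$ of labels which
satisfies~\eqref{eq:rec} for all temporal formulas $\theta\in\Phi$, when
$\chi(i)$ is read as $\chi\in\sigma_i$. Every $\lambda(w)$ is a path. A path
$\pi$ spells a word $\ov\pi$ over $\Gamma$, and for finite $\pi$ we write
$h(\pi)$ for $h(\ov\pi)$. We call $\sigma_i$ the \emph{mark} of position $i$ of
$\ov\pi$. It need not be the label of that position.

Let $A=\im(\lambda(\alpha))$ for some infinite word $\alpha$, and let
$\tau\in A$. Relative to $A$ and $\tau$ we use three notions.
\begin{itemize}
\item A \emph{stem} is a word $p\in\Lambda^+$ such that $p\tau$ is a path and
  $p$ begins with the first label of some word.
\item A \emph{loop} is a word $x\in\tau A^*$ such that $x\tau$ is a path.
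\item A \emph{tour} is a loop in which every element of $A$ occurs.
\end{itemize}
Products of loops are loops. Every element of $A$ labels arbitrarily late
positions of $\alpha$. Therefore, for $\theta=\phi\U{b}\psi\in\Phi$:
\begin{equation}\label{eq:R}
 \text{if no label in $A$ is decisive for $(\phi,\psi)$, then }
 (\theta\in\sigma\iff b=1)\text{ for all }\sigma\in A.
\end{equation}

\begin{lemma}\label{lem:splice}
If $p$ is a stem and $v$ is a tour, then $\lambda(\ov{pv^\omega})=pv^\omega$.
\end{lemma}

\begin{proof}
We show by induction that a formula of $\Phi$ holds exactly at the positions
whose mark contains it. Only the temporal cases need an argument. For
$\phi\Si{b}\psi$, truth values and marks both start with $b$ and both
obey~\eqref{eq:rec}. Consider $\phi\U{b}\psi$. If some label in $A$ is
decisive, then every position is followed by a decisive one, and the first of
these determines both the truth value and the mark. Otherwise both give the
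value $b$ on all of $v^\omega$, by~\eqref{eq:R}, and~\eqref{eq:rec} extends the
agreement to $p$.
\end{proof}

The next two lemmas evaluate formulas in finite words, where marks and labels
differ. The point is that, away from the ends of the word, a formula behaves as
the marks prescribe for one of its variants.

\begin{lemma}\label{lem:loop}
If $v$ is a tour and $x$ is a loop, then $h(v^nxv^n)=h(v^{2n})$.
\end{lemma}

\begin{proof}
We compare the words spelled by $v^nxv^n$ and $v^nv^n$. The \emph{$d$-core} of
either word is what remains after removing the first $d$ and the last $d$
copies of $v$. We claim that every $\theta\in\Phi$ of height $d$ has a variant
$\theta^*$ such that:
\begin{enumerate}
\item[(i)] In the $d$-core of both words, $\theta$ holds exactly at the
  positions whose mark contains $\theta^*$.
\item[(ii)] The two words agree on $\theta$ at corresponding positions of the
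  prefix $v^n$, and of the suffix $v^n$.
\end{enumerate}
The lemma follows from (ii). In the induction, letters, constants, and Boolean
connectives are immediate. Let $\theta=\phi\U{b}\psi$. Then (i) holds for
$\phi$ and $\psi$ in the $(d-1)$-core. The words agree on $\theta$ in the
suffix $v^n$, since they agree there on $\phi$ and $\psi$.

Suppose that some label in $A$ is decisive for $(\phi^*,\psi^*)$. Every
position $i$ of the $d$-core is followed by a full copy of $v$ within the
$(d-1)$-core. So the first decisive position $j>i$ lies in the $(d-1)$-core,
and it is also the first position after $i$ whose mark is decisive for
$(\phi^*,\psi^*)$. Now $\theta$ holds at $i$ if and only if the mark of $j$
contains $\psi^*$. Since the marks form a path, this is equivalent to the mark
of $i$ containing $\theta^*=\phi^*\U{b}\psi^*$.

Suppose that no label in $A$ is decisive for $(\phi^*,\psi^*)$. Then $\theta$
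is constant on the $(d-1)$-core. The constant is the same in both words,
because the core ends inside the suffix $v^n$. We take it as $\theta^*$.

This proves (i). As $d<n$, the last position of the prefix $v^n$ lies in the
$d$-core, so the words agree on $\theta$ at this position.
By~\eqref{eq:rec} they agree on the whole prefix, which completes (ii). The
case of $\Si{b}$ is the mirror image.
\end{proof}

\begin{lemma}\label{lem:stem}
If $v$ is a tour and $p,p'$ are stems beginning with the same label, then
$h(pv^n)=h(p'v^n)$.
\end{lemma}

\begin{proof}
We compare the words spelled by $pv^n$ and $p'v^n$. This time the $d$-core is
obtained by removing only the last $d$ copies of $v$. We claim that every
$\theta\in\Phi$ of height $d$ has a variant $\theta^*$ such that:
\begin{enumerate}
\item[(i)] In the $d$-core of both words, $\theta$ holds exactly at the
  positions whose mark contains $\theta^*$.
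\item[(ii)] The two words agree on $\theta$ in the suffix $v^n$.
\end{enumerate}
Then the first labels of the two words coincide by (i), and the last labels
coincide by (ii).

Let $\theta=\phi\U{b}\psi$. Property (ii) is clear. If some label in $A$ is
decisive for $(\phi^*,\psi^*)$, then $\theta^*=\phi^*\U{b}\psi^*$ satisfies (i)
as in Lemma~\ref{lem:loop}. Otherwise, let $c$ be the value of $\theta$ at the
last position of the $(d-1)$-core. It is the same in both words by (ii). Put
$\theta^*=\phi^*\U{c}\psi^*$. By~\eqref{eq:R}, the mark of this position
contains $\theta^*$ if and only if $c=1$. So (i) holds at this position, and
by~\eqref{eq:rec} it holds at all earlier ones.

Let $\theta=\phi\Si{b}\psi$, and put $\theta^*=\phi^*\Si{b}\psi^*$. Property
(i) holds at the first position, because its mark is the first label of some
word. By~\eqref{eq:rec} it holds throughout the $(d-1)$-core. This core
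contains the first position of the suffix $v^n$, which is marked $\tau$ in both
words. Hence the words agree on $\theta$ there, and~\eqref{eq:rec} yields (ii).
\end{proof}

\subsection{The topology}

For $\pi\in\Lambda^*$ and $A\subseteq\Lambda$ let
\[
  O(\pi,A)=\{\beta\in\Gamma^\omega \mid
     \lambda(\beta)\in\pi A^\omega\text{ and }\im(\lambda(\beta))=A\}.
\]
These are the basic open sets of the \emph{$\Phi$-topology} on $\Gamma^\omega$.
It is the strict alphabetic topology of~\cite{dk} over the alphabet $\Lambda$,
pulled back along $\lambda$. We call infinite words $\alpha,\beta$
\emph{$\Phi$-similar} if they have the same first label and
$\im(\lambda(\alpha))=\im(\lambda(\beta))$.

\begin{lemma}\label{lem:clopen}
If $h_\Phi$ recognizes $L\subseteq\Gamma^\omega$, then $L$ is open and closed
in the $\Phi$-topology.
\end{lemma}

\begin{proof}
The complement of $L$ is recognized as well, so it suffices to show that $L$ is
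open. Let $\alpha\in L$, $A=\im(\lambda(\alpha))$, and $\tau\in A$. Ramsey's
theorem, applied to the positions labelled $\tau$, gives a factorization
$\lambda(\alpha)=pv_1v_2\cdots$ into a stem $p$ and tours $v_i$ with a common
idempotent image $e$. Moving one tour into $p$, we may assume $h(p)e=h(p)$. We
have $\alpha\in O(p\tau,A)$, and we show $O(p\tau,A)\subseteq L$.

Let $\beta\in O(p\tau,A)$. In the same way we can write
$\lambda(\beta)=pyv_1'v_2'\cdots$ with a loop $y$ and tours $v'_i$ having a
common idempotent image $f$. Put $v=v_1$ and $v'=v_1'$. Lemma~\ref{lem:loop}
gives
\[
  fef=f,\qquad efe=e,\qquad e\,h(yv')\,e=e.
\]
Consider the word $\gamma$ spelled by
\[
  py\,(v'vvv')^\omega=pyv'v\,(vv'v'v)^\omega.
\]
Since $h(v'vvv')=f$, the left side shows that $\gamma\in L$ if and only if
$\beta\in L$. Since $h(pyv'v)=h(p)$ and $h(vv'v'v)=e$, the right side shows
that $\gamma\in L$ if and only if $\alpha\in L$. Hence $\beta\in L$.
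\end{proof}

\begin{lemma}\label{lem:similar}
If $L\subseteq\Gamma^\omega$ is weakly recognized by $h_\Phi$ and closed in the
$\Phi$-topology, then $L$ is a union of $\Phi$-similarity classes.
\end{lemma}

\begin{proof}
Let $\alpha\in[s][e]^\omega\subseteq L$ with $se=s$ and $e^2=e$, and let
$A=\im(\lambda(\alpha))$. Infinitely many of the factors from $[e]$ begin with
the same label $\tau\in A$. After grouping factors we therefore have
$\lambda(\alpha)=pv_1v_2\cdots$ with a stem $p$ and tours $v_i$, where $h(p)=s$
and $h(v_i)=e$. Put $v=v_1$.

Let $\beta$ be $\Phi$-similar to $\alpha$. Every basic neighbourhood of $\beta$
has the form $O(\pi,A)$. Choose a nonempty $p'\in\pi A^*$ such that $p'\tau$ is
a prefix of $\lambda(\beta)$. Then $p'$ is a stem, and it begins with the same
label as $p$. By Lemma~\ref{lem:stem} we have $h(p')e=h(p)e=s$. So the word
spelled by $p'v^\omega$ lies in $[s][e]^\omega\subseteq L$. By
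Lemma~\ref{lem:splice} it also lies in $O(\pi,A)$. Thus $\beta$ is in the
closure of $L$, which is $L$.
\end{proof}

\section{Temporal fragments over infinite words}

We can now characterize all fragments at once. For $\T=\UTL$, assertions 1--4
below correspond to the description of $\FO^2[<]$ in~\cite{dk}.

\begin{theorem}\label{thm:transfer}
Let $\T$ be a fragment. For $L\subseteq\Gamma^\omega$, the following are
equivalent:
\begin{enumerate}
\item $L$ is $\T$-definable.
\item $L$ is regular, and each of its syntactic classes is $\T$-definable over
  finite words.
\item For some basis $\Phi\subseteq\T$, the homomorphism $h_\Phi$ recognizes
  $L$.
\item For some basis $\Phi\subseteq\T$, the language $L$ is weakly recognized
  by $h_\Phi$ and closed in the $\Phi$-topology.
\item For some basis $\Phi\subseteq\T$, the language $L$ is a union of
  $\Phi$-similarity classes.
\end{enumerate}
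\end{theorem}

\begin{proof}
``1 $\Rightarrow$ 2'': Choose a basis $\Phi\subseteq\T$ containing a formula
for $L$. By Lemma~\ref{lem:comp}, $h_\Phi$ recognizes $L$. Hence $L$ is
regular, and each syntactic class is a finite union of classes of $\approx$.
These classes are $\T$-definable.

``2 $\Rightarrow$ 3'': Choose a basis $\Phi\subseteq\T$ containing a formula
for each of the finitely many syntactic classes. Then $\approx$ refines the
syntactic congruence, whose quotient map recognizes $L$.

``3 $\Rightarrow$ 4'': Lemma~\ref{lem:clopen}.

``4 $\Rightarrow$ 5'': Lemma~\ref{lem:similar}.

``5 $\Rightarrow$ 1'': There are finitely many similarity classes. The class
with first label $\sigma$ and set $A$ of recurring labels is defined by the
$\T$-formula
\[
  \sigma\wedge\bigwedge_{\tau\in A}\G\F\tau\wedge
  \bigwedge_{\tau\in\Lambda\setminus A}\neg\G\F\tau .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:transfer}
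If $\T$-definability is decidable for regular languages of finite words, then
it is decidable for $\omega$-regular languages.
\end{corollary}

\begin{proof}
Compute the syntactic classes and test each of them.
\end{proof}

Every fragment can express that a word is finite. Languages containing both
finite and infinite words can therefore be handled by treating the two parts
separately.

\begin{remark}
Closure under $\F$ cannot be dropped. Let $\Gamma=\{a,b\}$. The formulas of
$\UTL$ of height at most $1$ have all the other properties of a fragment. They
define the two syntactic classes $b^+$ and $\Gamma^*a\Gamma^*$ of the language
of $\G\F a$. But they do not distinguish $(ab)^\omega$ from $abab^\omega$.
\end{remark}

\section{The until--since hierarchy}\label{sec:us}

\subsection{Computing the depth}

Th\'erien and Wilke~\cite{tw04} give, uniformly in $k$, a decidable variety
$\mathbf{V}_k$ of finite semigroups such that a regular language of finite
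words is $\US_k$-definable if and only if its syntactic semigroup is in
$\mathbf{V}_k$.

\begin{theorem}\label{thm:depth}
An $\omega$-regular language $L$ is $\US_k$-definable if and only if
$\Synt(L)\in\mathbf{V}_k$. In particular, the until--since depth of $L$ is
computable. It is the maximum of the depths of the syntactic classes of $L$.
\end{theorem}

\begin{proof}
The syntactic semigroup of each syntactic class is a quotient of $\Synt(L)$,
and $\Synt(L)$ embeds into the product of these semigroups. So
$\Synt(L)\in\mathbf{V}_k$ if and only if all classes are $\US_k$-definable. Now
apply Theorem~\ref{thm:transfer} with $\T=\US_k$. The depth is finite if and
only if $\Synt(L)$ is aperiodic~\cite{perrin,pp}, and in this case we find it
by testing $k=0,1,2,\ldots$
\end{proof}

The rest of this section deals with separation. We first bound the use of $\X$
and $\Y$. Then we absorb the binary operators into the alphabet, which leaves a
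separation problem for $\UTL$. From here on we take all bits to be $0$ and omit
them.

\subsection{Bounding the windows}

Let $\D_k$ be the set of formulas in which the temporal operators other than
$\F$ and $\Pa$ are nested at most $k$ deep. Here $\X$ and $\Y$ are no longer
free. The \emph{window word} $w^{(r)}$ has the same positions as $w$. Its
$i$-th letter is the factor of $w$ from $i-r$ to $i+r$, with missing positions
filled by a new symbol. All statements in this subsection apply to finite and
to infinite words.

\begin{lemma}\label{lem:window}
A language is $\US_k$-definable if and only if it has the form
$\{w\mid w^{(r)}\models\phi\}$ for some $r$ and some $\phi\in\D_k$.
\end{lemma}

\begin{proof}
Call a formula \emph{local} if its only temporal operators are $\X$ and $\Y$.
The value of a local formula depends only on a window, and every window is
described by a local formula. This gives the implication from right to left.
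For the converse we push $\X$ inwards. It commutes with $\wedge$, $\vee$, and
$\F$, and we have
\begin{gather*}
 \X\neg\phi\equiv\X\top\wedge\neg\X\phi,\qquad
 \X(\phi\U{}\psi)\equiv\X\phi\U{}\X\psi,\\
 \X(\phi\Si{}\psi)\equiv\X\top\wedge\big(\psi\vee(\phi\wedge(\phi\Si{}\psi))\big).
\end{gather*}
The last rule includes $\Pa$. The rules for $\Y$ are the mirror images. Working
from the innermost occurrences outwards, we obtain a formula of $\D_k$ with
local formulas in place of letters.
\end{proof}

\begin{lemma}\label{lem:inverse}
Let $\mu$ be a homomorphism which maps letters to nonempty words. For every
$\phi\in\D_k$ there is $\phi'\in\D_k$ such that $w\models\phi'$ if and only if
$\mu(w)\models\phi$.
\end{lemma}

\begin{proof}
For each letter $d$ and $1\le j\le|\mu(d)|$ we construct $\phi^{d,j}\in\D_k$.
At a position of $w$ carrying $d$, it says that $\phi$ holds at the $j$-th
position of the corresponding factor $\mu(d)$ of $\mu(w)$. Then we take
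$\phi'=\bigvee_d(d\wedge\phi^{d,1})$. Letters, constants, and Boolean
connectives are immediate. For $\phi\U{}\psi$ and $0\le j\le|\mu(d)|$ let
\[
 \mathit{pass}^{d,j}=\bigwedge_{l>j}\phi^{d,l},\qquad
 \mathit{hit}^{d,j}=\bigvee_{m>j}\Big(\psi^{d,m}\wedge
     \bigwedge_{j<l<m}\phi^{d,l}\Big).
\]
Put $\mathit{pass}=\bigvee_d(d\wedge\mathit{pass}^{d,0})$ and
$\mathit{hit}=\bigvee_d(d\wedge\mathit{hit}^{d,0})$, except that
$\mathit{pass}=\top$ if $\phi=\top$. Then
\[
 (\phi\U{}\psi)^{d,j}=\mathit{hit}^{d,j}\vee
   \big(\mathit{pass}^{d,j}\wedge(\mathit{pass}\U{}\mathit{hit})\big)
\]
has the required meaning, and the nesting has not increased. The operator
$\Si{}$ is symmetric.
\end{proof}

Let $g:\Gamma^+\to M$ be a homomorphism to a finite semigroup. By Ramsey's
theorem there is a number $m$ such that every word of length $m$ has a nonempty
factor with an idempotent image. Such an $m$ can be found by exhaustive search.

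\begin{proposition}\label{prop:radius}
Let $g$ recognize $K$ and $L$, where both consist of finite words or both
consist of infinite words. If $K$ and $L$ are separable in $\US_k$, then they
are separated by a language $\{w\mid w^{(2m)}\models\phi'\}$ with
$\phi'\in\D_k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:window} there is a separator
$\{w\mid w^{(R)}\models\phi\}$ with $\phi\in\D_k$ and $R\ge1$. Let
$w=a_1a_2\cdots$. For each position $i$, let $y_i$ be the shortest nonempty
suffix of $a_1\cdots a_i$ which has length at most $m$ and an idempotent image.
If there is none, let $y_i$ be empty. Define
\[
  x_i=a_iy_i^R,\qquad \hat w=x_1x_2\cdots.
\]
Among any $m$ consecutive words $x_i$, one is longer than $R$. So the letters
of $\hat w^{(R)}$ along the factor $x_i$ are determined by those of
$x_{i-m},\ldots,x_{i+m}$ that exist, and hence by the $i$-th letter of
$w^{(2m)}$. In other words, $\hat w^{(R)}=\mu(w^{(2m)})$ for a homomorphism
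$\mu$ that does not depend on $w$. Let $\phi'$ be given by
Lemma~\ref{lem:inverse}. It remains to show that $w\in K$ implies
$\hat w\in K$, and likewise for $L$.

Write $w(i,j]=a_{i+1}\cdots a_j$ and $\hat w(i,j]=x_{i+1}\cdots x_j$. We adjoin
an identity to $M$ as the image of the empty word, and we make two claims.
\begin{enumerate}
\item[(a)] If $i'\le i\le j$ and $|y_l|\le l-i'$ for all $i<l\le j$, then
  $g\big(w(i',i]\,\hat w(i,j]\big)=g\big(w(i',j]\big)$.
\item[(b)] For all $i<j$ we have $g(\hat w(i,j])=z\,g(w(i,j])$ for some $z$.
\end{enumerate}
Claim (a) follows by induction on $j$, because $w(i',j]$ ends with $y_j$ and
$g(y_j)$ is idempotent. For (b), let $l$ be the last position with $i<l\le j$
and $|y_l|>l-i$. If there is none, then (a) applies with $i'=i$. Otherwise
$x_l$ ends with $w(i,l]$. So $\hat w(i,j]$ ends with $w(i,l]\,\hat w(l,j]$,
which has the image $g(w(i,j])$ by (a).

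For finite $w$, claim (a) with $i'=i=0$ gives $g(\hat w)=g(w)$. For infinite
$w$, write $w=u_0u_1u_2\cdots$, where all $u_i$ with $i\ge1$ have length at
least $m$ and the same idempotent image $f$. Let
$\hat w=\hat u_0\hat u_1\hat u_2\cdots$ be the corresponding factorization. By
(a) we have $g(\hat u_0\hat u_1)=g(u_0u_1)$ and $f\,g(\hat u_i)=f$ for
$i\ge2$. By (b) we have $g(\hat u_i)f=g(\hat u_i)$ for $i\ge1$. Therefore
neither $K$ nor $L$ distinguishes $\hat w$ from
\[
  \hat u_0(\hat u_1u_1)(\hat u_2u_1)\cdots
  =(\hat u_0\hat u_1)(u_1\hat u_2)(u_1\hat u_3)\cdots.
\]
The factors on the right have the images $g(u_0u_1),f,f,\ldots$, as do the
factors of $w=(u_0u_1)u_2u_3\cdots$.
\end{proof}

\subsection{Moving the unary operators outwards}

Let $\mathcal N_k$ be the closure of the formulas of height at most $k$ under
Boolean connectives, $\F$, and $\Pa$.

\begin{lemma}\label{lem:swap}
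Over finite and infinite words, every formula of $\D_k$ is equivalent to a
formula of $\mathcal N_k$.
\end{lemma}

\begin{proof}
It suffices to express $\phi\U{}\psi$ and $\phi\Si{}\psi$ in
$\mathcal N_{k+1}$ for $\phi,\psi\in\mathcal N_k$. The formulas $\phi,\psi$ are
Boolean combinations of formulas of height at most $k$ and of $t$ formulas of
the form $\F\chi$ or $\Pa\chi$ with $\chi\in\mathcal N_k$. We use induction on
$t$. The case $t=0$ is trivial.

Otherwise pick one of the $t$ formulas, and let $\zeta=\F\chi$ or
$\zeta=\neg\Pa\chi$, respectively. In every word, $\zeta$ holds on an initial
segment. The formula $\xi=\neg\zeta\wedge\neg\Pa\neg\zeta$ holds exactly at the
first position after this segment, if there is one. Let $\phi_c,\psi_c$ be
obtained by fixing the value of $\zeta$ to $c\in\{0,1\}$ in the Boolean
combinations. By induction, $\theta_c=\phi_c\U{}\psi_c$ is expressible in
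$\mathcal N_{k+1}$. With $\delta=\psi\vee\neg\phi$, the formula $\phi\U{}\psi$
is equivalent to
\[
 \big(\neg\F\zeta\wedge\theta_0\big)\ \vee\
 \big(\F(\zeta\wedge\delta)\wedge\theta_1\big)\ \vee\
 \Big(\F\zeta\wedge\neg\F(\zeta\wedge\delta)\wedge
    \F\big(\xi\wedge(\psi\vee(\phi\wedge\theta_0))\big)\Big).
\]
In the first case, all later positions are outside the segment. In the second,
the first decisive position is inside it. In the third, the search crosses the
rest of the segment without a decision and continues at $\xi$.

For $\Si{}$ we take the mirror image, with $\zeta$ holding on a final segment.
This is valid over infinite words too, because a nonempty final segment is
preceded by only finitely many positions.
\end{proof}

\subsection{Separation}

Over finite words, $\UTL$ has the expressive power of $\FO^2[<]$,
see~\cite{evw}. Place, van Rooijen, and Zeitoun~\cite{prz} proved that it is
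decidable whether two regular languages of finite words are separable in this
logic. We reduce the problem for infinite words to theirs, again by fixing the
recurring letters. For $A\subseteq\Gamma$ let $A^{(\omega)}$ be the set of
$\gamma\in A^\omega$ with $\im(\gamma)=A$.

\begin{lemma}\label{lem:tail}
Let $u,v$ be finite words, let $A$ be the set of letters of $v$, and let
$\gamma,\gamma'\in A^{(\omega)}$. No formula of $\UTL$ of height at most $n$
distinguishes $uv^n\gamma$ from $uv^n\gamma'$.
\end{lemma}

\begin{proof}
We show two things for every $\theta$ of height $d\le n$. The words agree on
$\theta$ in their common prefix $uv^n$. Moreover, there is
$A_\theta\subseteq A$ such that, in both words, $\theta$ holds at a position
beyond $uv^d$ if and only if its letter is in $A_\theta$.

Let $\theta=\F\chi$. If $A_\chi\ne\emptyset$, then $\theta$ holds everywhere.
Otherwise it fails beyond $uv^{d-1}$, and its earlier values depend only on the
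values of $\chi$ in $uv^{d-1}$. Let $\theta=\Pa\chi$. Agreement in the prefix
is clear. If $A_\chi\neq\emptyset$, then $\theta$ holds everywhere beyond
$uv^d$. Otherwise it is constant beyond $uv^{d-1}$, and the constant depends
only on the values of $\chi$ in $uv^{d-1}$. The other cases are immediate.
\end{proof}

\begin{example}\label{ex:arrow}
Let $\Gamma=\{a,b,c\}$. The language $W=\Gamma^*ac^*a$ has depth $0$, since it
is defined by $\F(\G\bot\wedge a\wedge\Pa(a\wedge\neg\F b))$. The set $L$ of
words with infinitely many prefixes in $W$ is defined by
$\G\F(a\wedge(c\U{}a))$, and its depth is exactly $1$. Suppose it had depth
$0$. By Lemma~\ref{lem:window} it would be defined on window words $w^{(r)}$ by
a formula of $\UTL$, say of height $n$. Let $l=2r+1$ and $v=c^lac^lb$. Then
$v^\omega\notin L$ and $v^{n+2}(c^lav)^\omega\in L$. But the window words of
these two words have the form considered in Lemma~\ref{lem:tail}, a
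contradiction.
\end{example}

In the next statement, \emph{inseparable} refers to $\UTL$. We write
$[s]=g^{-1}(s)$, and $[s]_A$ is the set of words in $[s]$ whose set of letters
is exactly $A$.

\begin{proposition}\label{prop:fo2}
Let $g:\Gamma^+\to M$ recognize $K,L\subseteq\Gamma^\omega$. The following are
equivalent:
\begin{enumerate}
\item $K$ and $L$ are inseparable.
\item There are a nonempty $A\subseteq\Gamma$ and $s,t,x,y\in M$ with $sx=s$
  and $ty=t$ such that:
  \begin{enumerate}
  \item $[s]$ and $[t]$ are inseparable, and so are $[x]_A$ and $[y]_A$;
  \item $[s]A^{(\omega)}$ meets $K$, and $[t]A^{(\omega)}$ meets $L$.
  \end{enumerate}
\end{enumerate}
In particular, separability in $\UTL$ is decidable for $\omega$-regular
languages.
\end{proposition}

\begin{proof}
``2 $\Rightarrow$ 1'': Let $\phi\in\UTL$ have height $n$, and let
$\Phi\subseteq\UTL$ be a basis containing $\phi$. The classes of $\approx$ are
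definable. So (a) provides $u\in[s]$, $u'\in[t]$, $v\in[x]_A$, and
$v'\in[y]_A$ with $u\approx u'$ and $v\approx v'$. By (b) and recognition there
are $\gamma,\gamma'\in A^{(\omega)}$ with $uv^n\gamma\in K$ and
$u'v'^n\gamma'\in L$. The formula $\phi$ does not distinguish either of these
words from $uv^n\gamma'$, by Lemma~\ref{lem:tail} and Lemma~\ref{lem:comp},
respectively. Hence $\phi$ is not a separator.

``1 $\Rightarrow$ 2'': Choose a basis $\Phi\subseteq\UTL$ containing a
separator for every separable pair of the form $([s],[t])$ or $([x]_A,[y]_A)$.
Let $N=|M|^2$. For each nonempty $A\subseteq\Gamma$, fix a sequence
$a_1,a_2,\ldots$ that runs cyclically through the $q=|A|$ letters of $A$.
Reading $A$ as the disjunction of its letters, put
\[
  \rho_0=A\wedge\G A,\qquad \rho_l=\Pa(a_l\wedge\rho_{l-1})\quad(l\ge1).
\]
In a word $\alpha$ with $\im(\alpha)=A$, these formulas define a strictly
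decreasing sequence of nonempty final segments. We obtain a factorization
$\alpha=u_0u_1\cdots u_N\gamma$, where $u_0$ is the interval defined by
$\neg\rho_q$, and $u_i$ for $i\geq 1$ is the interval defined by
$\rho_{iq}\wedge\neg\rho_{(i+1)q}$. Each $u_i$ with $i\ge1$ has exactly the
letters $A$, and $\gamma\in A^{(\omega)}$.

If a formula $\iota$ defines an interval, then we can evaluate formulas within
it by replacing $\F\chi$ with $\F(\iota\wedge\chi)$ and $\Pa\chi$ with
$\Pa(\iota\wedge\chi)$ throughout. Its end points are defined by
$\iota\wedge\neg\Pa\iota$ and $\iota\wedge\neg\F\iota$. Therefore finitely many
formulas of $\UTL$ determine $\im(\alpha)$ and the $\approx$-classes of
$u_0,\ldots,u_N$. As $K$ and $L$ are inseparable, some $\alpha\in K$ and
$\beta\in L$ agree on all these formulas. So $\im(\alpha)=\im(\beta)=A$ for
some $A$, and the factorization $\beta=u_0'\cdots u_N'\gamma'$ satisfies
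$u_i\approx u_i'$ for all $i$.

The pair $\big(g(u_0\cdots u_i),\,g(u_0'\cdots u_i')\big)$ takes the same value
$(s,t)$ for two indices $0\le i<j\le N$. Put $x=g(u_{i+1}\cdots u_j)$ and
$y=g(u'_{i+1}\cdots u'_j)$. Then $sx=s$ and $ty=t$. Condition (a) holds by the
choice of $\Phi$, because $\approx$ is a congruence. Condition (b) is witnessed
by $\alpha$ and $\beta$.

Finally, (a) is decidable by~\cite{prz}, and (b) is a pair of emptiness tests.
\end{proof}

\begin{theorem}\label{thm:sep}
Given $k$ and two regular languages $K,L$, both of finite words or both of
infinite words, one can decide whether they are separable in $\US_k$.
\end{theorem}

\begin{proof}
Compute a homomorphism $g$ recognizing both languages, and compute $m$ as in
Proposition~\ref{prop:radius}. Let $R_0$ be the alphabet of the window words
$w^{(2m)}$. Let $R_{j+1}$ consist of $R_j$ and all $\phi\U{}\psi$ and
$\phi\Si{}\psi$, where $\phi,\psi$ range over a finite list of all Boolean
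functions of $R_j$. Every formula of height at most $k$ over $R_0$ is
equivalent to a Boolean combination of the finite set $R_k$.

Let $\kappa(w)$ be the word whose $i$-th letter is the set of formulas of $R_k$
that hold at position $i$ of $w^{(2m)}$. The relation between $w$ and
$\kappa(w)$ is first-order definable. Hence $\kappa(K)$ and $\kappa(L)$ are
effectively regular.

If $K$ and $L$ are separable in $\US_k$, then $\kappa(K)$ and $\kappa(L)$ are
separable in $\UTL$, by Proposition~\ref{prop:radius} and
Lemma~\ref{lem:swap}. Conversely, take a separator of $\kappa(K)$ and
$\kappa(L)$ in $\UTL$, and replace its letters by their descriptions over
$R_k$. The result lies in $\D_k$, and by Lemma~\ref{lem:window} it yields a
separator of $K$ and $L$ in $\US_k$. The remaining question is decidable
by~\cite{prz} for finite words and by Proposition~\ref{prop:fo2} for infinite
words.
\end{proof}

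\section{Two-variable logic with between relations}

The logic $\FO^2[<,\bet]$ extends $\FO^2[<]$ by predicates $a(x,y)$, which say
that the letter $a$ occurs at some position $z$ with $x<z<y$. For an idempotent
$e$ of a finite monoid $M$, let $M_e$ be the submonoid generated by the factors
of $e$. The variety $\mathbf{DA}$ is defined by the condition $eM_ee=\{e\}$ for
all idempotents $e$, and the variety $\mathbf{M_eDA}$ by the condition
$eM_ee\in\mathbf{DA}$. Krebs, Lodaya, Pandya, and Straubing~\cite{klps} proved
that a regular language of finite words is $\FO^2[<,\bet]$-definable if and
only if its syntactic monoid is in $\mathbf{M_eDA}$. The following translation
is theirs, too. We repeat it to show that it applies to infinite words.

\begin{lemma}\label{lem:flat}
Over finite and over infinite words, $\FO^2[<,\bet]$ and the flat formulas
define the same languages.
\end{lemma}

\begin{proof}
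A flat until says that $\psi$ holds at some $y>x$ and that certain letters do
not occur in between. This is expressible in $\FO^2[<,\bet]$, and so is a flat
since.

Conversely, we translate formulas with one free variable $x$ by induction. For
$\exists y\,\chi(x,y)$, distinguish cases according to the order of $x$ and
$y$, the set $B$ of letters between them, and the values of the maximal
subformulas of $\chi$ that depend only on $x$. The case $y=x$ is immediate. Up
to symmetry, it remains to express ``some $y>x$ satisfies $\psi$, and the
letters in between are exactly those of $B$''. This is the disjunction, over
all enumerations $b_1,\ldots,b_q$ of $B$, of the flat formulas
\[
  B_0\U{}\Big(b_1\wedge\big(B_1\U{}(b_2\wedge\cdots
     (B_{q-1}\U{}(b_q\wedge(B_q\U{}\psi)))\cdots)\big)\Big),
\]
where $B_0=\bot$ and $B_i=b_1\vee\cdots\vee b_i$. A sentence is treated as a
formula with a dummy free variable.
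\end{proof}

\begin{theorem}\label{thm:bet}
An $\omega$-regular language $L$ is $\FO^2[<,\bet]$-definable if and only if
$\Synt(L)$, with an identity adjoined, is in $\mathbf{M_eDA}$. This is
decidable.
\end{theorem}

\begin{proof}
The flat formulas form a fragment. By Lemma~\ref{lem:flat} and
Theorem~\ref{thm:transfer}, $L$ is definable if and only if all its syntactic
classes are. The set containing only the empty word is definable as well. As in
the proof of Theorem~\ref{thm:depth}, the claim now follows from the
characterization in~\cite{klps}.
\end{proof}

\section{Summary}\label{sec:summary}

For every fragment, definability of an $\omega$-regular language is a property
of its syntactic classes. Table~\ref{tab:main} lists the logics considered
here. In each row, the result over infinite words follows from the result over
finite words by Theorem~\ref{thm:transfer}. The first four rows were known and
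had separate proofs. For the until--since hierarchy, Theorem~\ref{thm:sep} adds
the decidability of separation.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
\textbf{Logic} & \textbf{Finite words} & \textbf{Infinite words}\\
\midrule
all formulas & aperiodic, see~\cite{pp} & \cite{perrin}\\
$\UTL=\FO^2[<]$ & $\mathbf{DA}$~\cite{tw98} & \cite{dk}\\
$\US_0=\FO^2[<,+1]$ & \cite{tw98} & \cite{wilke,kkl}\\
until depth $k$, no past operators & \cite{tw01} & \cite{tw01}\\
\midrule
$\US_k$ for $k\ge1$ & $\mathbf{V}_k$~\cite{tw04} & Theorem~\ref{thm:depth}\\
flat formulas $=\FO^2[<,\bet]$ & $\mathbf{M_eDA}$~\cite{klps}
   & Theorem~\ref{thm:bet}\\
\bottomrule
\end{tabular}
\caption{Decidable characterizations of temporal fragments}
\label{tab:main}
\end{table}

\section{Outlook and open problems}

The alphabet used in Theorem~\ref{thm:sep} grows by an exponential with each
level, and we do not know whether the depth can be computed in elementary time.
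Theorem~\ref{thm:transfer} transfers membership for all fragments, whereas our
separation algorithm is specific to $\US_k$. We leave open whether decidability
of separation also passes from finite to infinite words for every fragment.
Finally, our notion of fragment requires negation and the strict operator $\F$.
Without these, one should expect a topological condition to remain in addition
to the algebraic one, as it does for $\Sigma_2$ in~\cite{dk}.

\begin{thebibliography}{99}\small

\bibitem{arnold} A.~Arnold. A syntactic congruence for rational
$\omega$-languages. \emph{Theoret. Comput. Sci.} 39:333--335, 1985.

\bibitem{dk} V.~Diekert and M.~Kufleitner. Fragments of first-order logic
over infinite words. arXiv:0906.2995, 2009.

\bibitem{eks} J.~Esparza, J.~K\v{r}et\'insk\'y, and S.~Sickert. A unified
translation of linear temporal logic to $\omega$-automata. \emph{J. ACM}
67(6), 2020.

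\bibitem{evw} K.~Etessami, M.~Y.~Vardi, and Th.~Wilke. First-order logic with
two variables and unary temporal logic. \emph{Inform. and Comput.}
179:279--295, 2002.

\bibitem{ew} K.~Etessami and Th.~Wilke. An until hierarchy and other
applications of an Ehrenfeucht--Fra\"iss\'e game for temporal logic.
\emph{Inform. and Comput.} 160:88--108, 2000.

\bibitem{kkl} J.~Kallas, M.~Kufleitner, and A.~Lauser. First-order fragments
with successor over infinite words. \emph{STACS 2011}. arXiv:1101.0115.

\bibitem{kamp} J.~A.~W.~Kamp. \emph{Tense Logic and the Theory of Linear
Order}. PhD thesis, University of California, Los Angeles, 1968.

\bibitem{klps} A.~Krebs, K.~Lodaya, P.~K.~Pandya, and H.~Straubing.
Two-variable logics with some betweenness relations: expressiveness,
satisfiability and membership. \emph{Log. Methods Comput. Sci.}
16(3):16:1--16:41, 2020.

\bibitem{kl11} M.~Kufleitner and A.~Lauser. Languages of dot-depth one over
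infinite words. \emph{LICS 2011}. arXiv:1101.4152.

\bibitem{kl12} M.~Kufleitner and A.~Lauser. Lattices of logical fragments
over words. \emph{ICALP 2012}.

\bibitem{kw} M.~Kufleitner and T.~Walter. Level two of the quantifier
alternation hierarchy over infinite words. arXiv:1509.06207, 2015.

\bibitem{lpz} O.~Lichtenstein, A.~Pnueli, and L.~Zuck. The glory of the past.
\emph{Logics of Programs}, 1985.

\bibitem{perrin} D.~Perrin. Recent results on automata and infinite words.
\emph{MFCS 1984}.

\bibitem{pp} D.~Perrin and J.-\'E.~Pin. \emph{Infinite Words}. Elsevier, 2004.

\bibitem{prz} T.~Place, L.~van Rooijen, and M.~Zeitoun. Separating regular
languages by piecewise testable and unambiguous languages. \emph{MFCS 2013}.

\bibitem{pz} T.~Place and M.~Zeitoun. Adding successor: a transfer theorem for
separation and covering. \emph{ACM Trans. Comput. Log.} 21(2), 2020.

\bibitem{pw} S.~Preugschat and Th.~Wilke. Effective characterizations of simple
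fragments of temporal logic using Carton--Michel automata. \emph{Log. Methods
Comput. Sci.} 9(2), 2013.

\bibitem{str} H.~Straubing. Finite semigroup varieties of the form
$\mathbf V*\mathbf D$. \emph{J. Pure Appl. Algebra} 36:53--94, 1985.

\bibitem{tw98} D.~Th\'erien and Th.~Wilke. Over words, two variables are as
powerful as one quantifier alternation. \emph{STOC 1998}.

\bibitem{tw01} D.~Th\'erien and Th.~Wilke. Temporal logic and semidirect
products: an effective characterization of the until hierarchy. \emph{SIAM J.
Comput.} 31(3):777--798, 2001.

\bibitem{tw04} D.~Th\'erien and Th.~Wilke. Nesting until and since in linear
temporal logic. \emph{Theory Comput. Syst.} 37(1):111--131, 2004.

\bibitem{wilke} Th.~Wilke. \emph{Classifying Discrete Temporal Properties}.
Habilitation thesis, Universit\"at Kiel, 1998.

\end{thebibliography}
\end{document}
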